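# Werner's correspondence theorem in infinitely many variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer and Fulsche embedded the resolvent algebra of a Hilbert space in a Toeplitz algebra over the Fock–Bargmann space in infinitely many variables. They left open whether Werner's correspondence theorem has an analogue there. We prove such a theorem and show that it respects products. We determine exactly the seminorm topologies in which it holds, and deduce a Berezin-transform characterization of the resolvent algebra. We also show that Xia's density theorem fails in infinitely many variables: the square of an explicit Toeplitz operator has distance 1/2 from the set of Toeplitz operators with bounded symbols.

## 1. Introduction

### Setting

Let $H=\ell^2(\mathbb N)$, with basis $(e_j)$ and symplectic form $\sigma(z,u)=\operatorname{Im}\langle z,u\rangle$. Let $\mu$ be the product on $\mathbb C^{\mathbb N}$ of the measures $\pi^{-1}e^{-|w_j|^2}dw_j$, and let $\pi_n$ be the projection onto the first $n$ coordinates. The Fock–Bargmann space $F$ is the closure of the holomorphic polynomials in $L^2(\mu)$, and $P$ is the orthogonal projection onto $F$.

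After rescaling the coordinates this is the setting of [BF, §5]. Their $\mathcal H_{1/2}$ is our $H$. Their $\mathcal H$ is the completion of $H$ in the norm $p_{\mathbf t}(z)=(\sum t_j|z_j|^2)^{1/2}$, where $t_j>0$ and $\sum t_j<\infty$.

For $g\in L^\infty(\mu)$ put $T_g\xi=P(g\xi)$, $\xi\in F$. For a set $\mathcal S$ of symbols, $\mathcal T_{\rm lin}(\mathcal S)$ is the norm-closed span of the $T_g$ with $g\in\mathcal S$, and $\mathcal T(\mathcal S)$ is the C\*-algebra they generate. For $z\in H$ and $A\in\mathcal L(F)$ put
$$k_z(w)=e^{\langle w,z\rangle-|z|^2/2},\qquad W_z\xi(w)=k_z(w)\xi(w-z),\qquad \widetilde A(z)=\langle Ak_z,k_z\rangle .$$
The series $\langle w,z\rangle=\sum w_j\bar z_j$ converges almost everywhere.

The group $H$ acts by $\alpha_zA=W_zAW_{-z}$ on operators and by $\alpha_zf=f(\cdot-z)$ on functions. "Invariant" refers to this action, and $[X]$ denotes the norm-closed span of the orbit of $X$. The bounded functions on $H$ with norm-continuous orbit form the C\*-algebra $\mathrm{BUC}(H)$. The operators with norm-continuous orbit form a C\*-algebra $\mathcal C_1$.

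Write $W_{su}=e^{is\Phi(u)}$ for $s\in\mathbb R$. The resolvent algebra $\mathcal R$ is the C\*-algebra generated by the operators $(\Phi(u)-i\lambda)^{-1}$, where $u\in H$ and $\lambda\in\mathbb R\setminus\{0\}$. Its classical counterpart $\mathcal R_{\rm cl}$ is generated by the functions $(2\sigma(\cdot,u)-i\lambda)^{-1}$.

### Previous results

On $\mathbb C^n$, Werner's correspondence theorem [W], in the Toeplitz form of Fulsche [F1], says that $\mathcal D_0\mapsto\mathcal T_{\rm lin}(\mathcal D_0)$ is a bijection between the closed invariant subspaces of $\mathrm{BUC}(\mathbb C^n)$ and those of $\mathcal C_1$. The Berezin transform gives the inverse. The theory extends to locally compact abelian phase spaces [FG]. By Xia [X] and Fulsche [F1],
$$\mathcal T_{\rm lin}(L^\infty)=\mathcal T(L^\infty)=\mathcal C_1\qquad\text{on }\mathbb C^n. \tag{1}$$

Wu and Zhao [WZ] proved that invariant subalgebras of $\mathrm{BUC}(\mathbb C^n)$ correspond to algebras. The correspondence of algebras and ideals is also the subject of the recent preprint [F2], whose text I have not been able to consult. I claim nothing new in finite dimensions.

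Bauer and Fulsche identified the space corresponding to the resolvent algebra for $n=1$. In infinite dimensions they proved $\mathcal R\subset\mathcal T(\mathcal R_{\rm cl})$ [BF, Theorem 5.4]. They left the infinite-dimensional correspondence theorem open, naming the lack of a Haar measure as the main obstacle.

More is known about $\mathcal R$ itself. Van Nuland [vN] proved, in every dimension, that Berezin quantization maps $\mathcal R_{\rm cl}$ onto a dense subspace of $\mathcal R$. In Toeplitz language this says $\mathcal R=\mathcal T_{\rm lin}(\mathcal R_{\rm cl})$. Buchholz and van Nuland [BvN] showed that the resolvents have dense linear span in $\mathcal R$. Both results rest on $\mathcal R$ being an inductive limit over finite-dimensional phase spaces. I know of no earlier general correspondence theorem over $H$, and no earlier determination of whether Xia's theorem holds there.

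### New results

For $0\le n<m$, let $\mu_{n,m}$ be the law of $\pi_mw-\pi_nw$, where $\pi_0=0$. For $X$ in $\mathrm{BUC}(H)$ or $\mathcal C_1$ put
$$G_{n,m}X=\int\alpha_zX\,d\mu_{n,m}(z),\qquad \varepsilon_n(X)=\sup_{m>n}\|G_{n,m}X-X\|.$$
Call $X$ **tame** if $\varepsilon_n(X)\to0$. Let $\mathcal B$ be the set of tame functions and $\mathcal C$ the set of tame operators. If $f$ is a function on $H$ and $f\circ\pi_n$ converges in $\mu$-measure, the limit $\hat f$ is called the *stochastic extension* of $f$.

**Theorem A (correspondence theorem).**

1. $\mathcal B$ and $\mathcal C$ are invariant unital C\*-algebras. Every $f\in\mathcal B$ has a stochastic extension, and $f\mapsto\hat f$ embeds $\mathcal B$ as a C\*-subalgebra of $L^\infty(\mu)$. Writing $T_f=T_{\hat f}$, we have $\mathcal C=\mathcal T_{\rm lin}(\mathcal B)=\mathcal T(\mathcal B)$.

2. The maps $\mathcal D_0\mapsto\mathcal T_{\rm lin}(\mathcal D_0)$ and $\mathcal D_1\mapsto\overline{\{\widetilde A:A\in\mathcal D_1\}}$ are mutually inverse bijections between the closed invariant subspaces of $\mathcal B$ and of $\mathcal C$. For corresponding spaces, written $\mathcal D_0\leftrightarrow\mathcal D_1$, and for $A\in\mathcal C$, $f\in\mathcal B$,
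$$A\in\mathcal D_1\iff\widetilde A\in\mathcal D_0,\qquad f\in\mathcal D_0\iff T_f\in\mathcal D_1 .$$

3. If $\mathcal D_0\leftrightarrow\mathcal D_1$ and $\mathcal D_0'\leftrightarrow\mathcal D_1'$, then $\mathcal D_0\mathcal D_0'\leftrightarrow\mathcal D_1\mathcal D_1'$, where a product of spaces means the closed span of products. In particular, algebras correspond to algebras, and their closed invariant ideals correspond.

Let $p$ be a continuous seminorm on $H$, regarded as a real space. Let $\mathrm{BUC}_p$ and $\mathcal C_p$ consist of the bounded functions, respectively operators, with $\|\alpha_zX-X\|\to0$ as $p(z)\to0$. Call $p$ *measurable* if
$$\lim_{n\to\infty}\ \sup_{m>n}\ \mu_{n,m}\{p>\delta\}=0\quad\text{for every }\delta>0. \tag{2}$$
This is a standard form of Gross's condition [G], which defines abstract Wiener spaces.

**Theorem B (exact range of validity).** The following are equivalent.

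- (a) $p$ is measurable.
- (b) $\mathrm{BUC}_p\subset\mathcal B$, $\mathcal C_p\subset\mathcal C$, and $\mathrm{BUC}_p\leftrightarrow\mathcal C_p$. Thus Theorem A holds for this pair.
- (c) Every $f\in\mathrm{BUC}_p$ that has a stochastic extension lies in $[\widetilde{T_{\hat f}}]$.

Condition (c) is necessary for a correspondence as in Theorem A(2) on $\mathrm{BUC}_p$, as one sees by taking $\mathcal D_0=[f]$.

The norm $p_{\mathbf t}$ is measurable by Chebyshev's inequality. So the correspondence theorem holds on all of $\mathrm{BUC}(\mathcal H)$ in the setting of [BF]. This goes beyond inductive limits. For example, $e^{-p_{\mathbf t}^2}$ has distance at least $1/2$ from every function of finitely many linear functionals, because such a function is constant on some line through $0$.

**Corollary C (resolvent algebra).** We have $\mathcal R_{\rm cl}\leftrightarrow\mathcal R$. Consequently:

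- $\mathcal R=\{A\in\mathcal C:\widetilde A\in\mathcal R_{\rm cl}\}$.
- For $f\in\mathcal B$, and in particular for $f\in\mathrm{BUC}(\mathcal H)$, we have $T_f\in\mathcal R$ if and only if $f\in\mathcal R_{\rm cl}$.
- $\mathcal T_{\rm lin}$ maps the closed invariant ideals of $\mathcal R_{\rm cl}$ bijectively onto those of $\mathcal R$.

The corollary also recovers van Nuland's equality. The characterizations in the three items are the new part.

**Theorem D (the full Toeplitz algebra).** In contrast to (1),
$$\mathcal C\subsetneq\mathcal T_{\rm lin}(L^\infty(\mu))\subsetneq\mathcal T(L^\infty(\mu))\subsetneq\mathcal C_1 .$$
More precisely:

1. For $h(w)=\prod_{j\ge1}\operatorname{sgn}(\sqrt2\operatorname{Re}w_j+j)$ we have $\inf_{g\in L^\infty(\mu)}\|T_h^2-T_g\|=\frac12$.
2. $\mathcal T(L^\infty(\mu))$ contains no nonzero compact operator.
3. There is $g\in L^\infty(\mu)$ with $\widetilde{T_g}\in\mathcal R_{\rm cl}$ and $T_g\notin\mathcal C$. In particular $T_g\notin\mathcal R$.

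Part 1 is the failure of Xia's theorem. Part 3 shows that tameness cannot be dropped from Corollary C, even for Toeplitz operators. Part 2 is elementary and is included to complete the chain.

### Standard facts used

The following facts are in [BF, §5] or follow directly from the Cameron–Martin theorem. Translates of $\mu$ by elements of $H$ are equivalent to $\mu$. The formula for $W_z$ defines a unitary on $L^2(\mu)$ that commutes with $P$. On $F$, the map $z\mapsto W_z$ is strongly continuous, and $W_zW_u=e^{-i\sigma(z,u)}W_{z+u}$.

The maps $g\mapsto T_g$ and $A\mapsto\widetilde A$ are contractive and commute with $\alpha$. The second is injective on $\mathcal L(F)$. With $\chi_u=e^{2i\sigma(\cdot,u)}$,
$$\widetilde{T_g}(z)=\int g(z+w)\,d\mu(w),\qquad T_{\chi_u}=e^{-|u|^2/2}W_u,\qquad \widetilde{W_u}=e^{-|u|^2/2}\chi_u. \tag{3}$$

We also use Kaplansky's density theorem and two other classical results.

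- *Wiener's theorem.* The translates of a Gaussian density span a dense subspace of $L^1(\mathbb R^N)$.
- *Anderson's inequality* [A]. If $Z$ is a centered Gaussian vector in $\mathbb R^N$ and $K$ is closed, convex and symmetric, then $\Pr(Z+a\in K)\le\Pr(Z\in K)$ for all $a$.

## 2. Tame elements

The maps $G_{n,m}$ are unital positive contractions. They commute with $\alpha$ and with each other, and $G_{n,l}=G_{n,m}G_{m,l}$ for $n<m<l$. Each $\varepsilon_n$ is an invariant seminorm with $\varepsilon_n(X^*)=\varepsilon_n(X)\le2\|X\|$. Hence $\mathcal B$ and $\mathcal C$ are closed, invariant, self-adjoint subspaces containing $1$. A bounded linear map commuting with $\alpha$ commutes with every $G_{n,m}$, so it preserves tameness.

The first lemma replaces the Haar measure. Its finite-dimensional step is Werner's argument.

**Lemma 1.** If $X$ is tame, then $GX=\lim_mG_{0,m}X$ exists in norm and $[GX]=[X]$.

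*Proof.* For $n<m<l$ we have $\|G_{n,l}X-G_{n,m}X\|\le\varepsilon_m(X)$. So $Y_n=\lim_mG_{n,m}X$ exists and lies in $[X]$. In particular $GX=Y_0\in[X]$. For $n\ge1$,
$$G_{0,n}Y_n=GX,\qquad\|Y_n-X\|\le\varepsilon_n(X).$$

Fix $n\ge1$ and consider the set of $u\in L^1(\mathbb C^n)$ for which $\int u(z)\alpha_zY_n\,dz\in[GX]$. This is a closed translation-invariant subspace, and it contains the Gaussian density. By Wiener's theorem it is all of $L^1(\mathbb C^n)$. Letting $u$ run through an approximate identity gives $Y_n\in[GX]$. Letting $n\to\infty$ gives $X\in[GX]$. ∎

Tameness is also necessary for this conclusion. Suppose that $G_{0,m}X\to Y$ in norm and $X\in[Y]$. Then $\|G_{n,m}Y-Y\|\le\|Y-G_{0,n}X\|+\|G_{0,m}X-Y\|$. So $Y$ is tame, and hence so is $X$.

The next lemma is a discrete form of the familiar semigroup proof of the reverse Poincaré inequality. Put
$$V_{n,m}(X)=G_{n,m}(X^*X)-(G_{n,m}X)^*(G_{n,m}X),\qquad v_n(X)=\sup_{m>n}\|V_{n,m}(X)\|.$$

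**Lemma 2.** If $X$ is tame, then $v_n(X)\to0$. The spaces $\mathcal B$ and $\mathcal C$ are C\*-algebras.

*Proof.* Assume $\|X\|\le1$, and write $E=G_{n,m}$, $V=V_{n,m}$ and $|Y|^2=Y^*Y$. For every $Y$,
$$V(Y)=\int|\alpha_zY-EY|^2\,d\mu_{n,m}(z)\ge0 .$$
Thus $|EZ|^2\le E|Z|^2$ for every $Z$. Apply this to $Z=\alpha_zY-EY$ and integrate in $z$. This gives $V(EY)\le EV(Y)$. Consequently, for $k\ge1$,
$$0\le k\,V(E^{k-1}X)\le\sum_{j=0}^{k-1}E^{k-1-j}V(E^jX)=E^k|X|^2-|E^kX|^2\le1 ,$$
since the sum telescopes.

The map $V$ is $4$-Lipschitz on the unit ball, and $\|E^{k-1}X-X\|\le k\varepsilon_n(X)$. Therefore
$$v_n(X)\le\frac1k+4k\,\varepsilon_n(X)\qquad\text{for all }k\ge1,$$
and so $v_n(X)\to0$.

Finally, $\varepsilon_n(X^*X)\le v_n(X)+2\varepsilon_n(X)$, so $X^*X$ is tame. By polarization, products of tame elements are tame. ∎

Stochastic extensions go back to Gross. They were used for anti-Wick quantization by Amour, Jager and Nourrigat [AJN].

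**Lemma 3.** Every $f\in\mathcal B$ has a stochastic extension. The map $f\mapsto\hat f$ is an isometric \*-homomorphism commuting with $\alpha$. The orbit of $\hat f$ is relatively compact in $L^2(\mu)$. Moreover,
$$\widetilde{T_f}=Gf\quad(f\in\mathcal B),\qquad T_{\widetilde A}=GA\quad(A\in\mathcal C). \tag{4}$$

*Proof.* Put $\rho_n(f)^2=v_n(f)+\varepsilon_n(f)^2$. This quantity is translation invariant and tends to $0$. For $x\in H$,
$$\int|f(x+y)-f(x)|^2d\mu_{n,m}(y)=V_{n,m}(f)(x)+|G_{n,m}f(x)-f(x)|^2\le\rho_n(f)^2 .$$
Take $x=\pi_nw$ and integrate in $w$. It follows that $f\circ\pi_n$ converges in $L^2(\mu)$, and
$$\|\hat f-f\circ\pi_n\|_2\le\rho_n(f). \tag{5}$$
Convergence in measure respects sums, products and conjugates, so $f\mapsto\hat f$ is a contractive \*-homomorphism into $L^\infty(\mu)$.

For $z\in H$, uniform continuity gives $f(\pi_nw-z)-f(\pi_n(w-z))\to0$ uniformly in $w$. Translation by $z$ preserves convergence in $\mu$-measure. Hence $\widehat{\alpha_zf}=\alpha_z\hat f$.

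For fixed $n$, the restrictions of the functions $\alpha_zf$ to $\mathbb C^n$ are uniformly bounded and equicontinuous. By Arzelà–Ascoli and dominated convergence, $\{(\alpha_zf)\circ\pi_n:z\in H\}$ is relatively compact in $L^2(\mu)$. By (5), the orbit of $\hat f$ lies within $\rho_n(f)$ of this set. The orbit is therefore totally bounded.

By (3),
$$\widetilde{T_f}(z)=\int\widehat{\alpha_{-z}f}\,d\mu=\lim_nG_{0,n}f(z)=Gf(z).$$
If $\hat f=0$, then $Gf=0$, and so $f=0$ by Lemma 1. An injective \*-homomorphism of C\*-algebras is isometric.

If $A\in\mathcal C$, then $\widetilde A\in\mathcal B$. The operators $T_{\widetilde A}$ and $GA$ both have Berezin transform $G\widetilde A$, so they are equal. ∎

## 3. Proof of Theorem A

### Parts 1 and 2

The Toeplitz map sends $\mathcal B$ to $\mathcal C$, and the Berezin transform sends $\mathcal C$ to $\mathcal B$. Both are contractive and commute with $\alpha$. By (4), both compositions equal $G$. By Lemma 1, $\overline{G\mathcal D}=\mathcal D$ for every closed invariant space $\mathcal D$ of tame elements. So the two maps on subspaces are mutually inverse, and they clearly preserve inclusions.

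The forward implications in part 2 follow from this. Conversely, if $A\in\mathcal C$ and $\widetilde A\in\mathcal D_0$, then $GA=T_{\widetilde A}\in\mathcal D_1$, so $A\in\mathcal D_1$ by Lemma 1. If $f\in\mathcal B$ and $T_f\in\mathcal D_1$, then $Gf\in\mathcal D_0$, so $f\in\mathcal D_0$.

Taking $\mathcal D_0=\mathcal B$ gives $\mathcal C=\mathcal T_{\rm lin}(\mathcal B)$. The rest of part 1 follows from Lemmas 2 and 3.

### Part 3

For $\xi,\eta\in F$ put $A_{\xi,\eta}(z)=\langle\alpha_{-z}(A)\xi,\eta\rangle$, so that $A_{1,1}=\widetilde A$. We need two observations. The first has a finite-dimensional counterpart in [WZ].

**(i)** *If $A\in\mathcal C$, then $A_{\xi,\eta}\in[\widetilde A]$.*

The function $z\mapsto\operatorname{tr}(\alpha_{-z}(A)K)$ depends boundedly, in the supremum norm, on the trace-class operator $K$. When $K$ is the projection onto $\mathbb Ck_u$, it equals $\widetilde A(\cdot+u)$. These projections span a dense subspace of the trace class, by Hahn–Banach and the injectivity of the Berezin transform. Now take $K=\langle\cdot,\eta\rangle\xi$.

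**(ii)** *If $B\in\mathcal C$, then $\{\alpha_z(B)1:z\in H\}$ is relatively compact in $F$.*

For $B=T_f$ with $f\in\mathcal B$, we have $\alpha_z(B)1=P\alpha_z\hat f$, and Lemma 3 applies. The property passes to norm limits, and these $T_f$ are dense in $\mathcal C$.

The spaces $\mathcal D_0\mathcal D_0'$ and $\mathcal D_1\mathcal D_1'$ are closed, invariant and consist of tame elements. Let $\mathcal E_0\leftrightarrow\mathcal D_1\mathcal D_1'$. Fix $A\in\mathcal D_1$ and $B\in\mathcal D_1'$. For $S\in\mathcal L(F)$ define
$$m_S(z)=\langle\alpha_{-z}(A)\,S\,\alpha_{-z}(B)1,1\rangle .$$
By (ii), if a bounded net $S_i$ converges strongly to $S$, then $m_{S_i}\to m_S$ uniformly on $H$.

For $S=\langle\cdot,\eta\rangle\xi$, observation (i) gives $m_S=A_{\xi,1}B_{1,\eta}\in\mathcal D_0\mathcal D_0'$. Approximating the identity by finite-rank projections, we get $\widetilde{AB}=m_I\in\mathcal D_0\mathcal D_0'$. Hence $\mathcal E_0\subset\mathcal D_0\mathcal D_0'$.

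For the converse, note that $\alpha_{-z}(A)W_u\alpha_{-z}(B)=\alpha_{-z}(A\,\alpha_uB)W_u$. By (i),
$$m_{W_u}=(A\,\alpha_uB)_{k_u,1}\in\mathcal E_0 .$$
The span of the $W_u$ is a unital \*-algebra. An operator in its commutant has constant Berezin transform, so it is a scalar. By Kaplansky's theorem, the projection $\Pi$ onto $\mathbb C1$ is a bounded strong limit from this span. Thus $\widetilde A\widetilde B=m_\Pi\in\mathcal E_0$. Such products span a dense subspace of $\mathcal D_0\mathcal D_0'$, so $\mathcal E_0=\mathcal D_0\mathcal D_0'$.

Being an algebra or an ideal is expressed by inclusions such as $\mathcal D\mathcal D\subset\mathcal D$ and $\mathcal D\mathcal I\subset\mathcal I$. The correspondence preserves these in both directions. ∎

## 4. Proof of Theorem B

**(a)⇒(b).** For $X$ in $\mathrm{BUC}_p$ or $\mathcal C_p$ and $\delta>0$,
$$\|G_{n,m}X-X\|\le\sup_{p(z)\le\delta}\|\alpha_zX-X\|+2\|X\|\,\mu_{n,m}\{p>\delta\}.$$
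So $X$ is tame. The Toeplitz and Berezin maps send $\mathrm{BUC}_p$ and $\mathcal C_p$ into each other. By Theorem A(2), these spaces correspond.

**(b)⇒(c).** This follows from Lemma 1 and (4).

**(c)⇒(a).** Suppose that $p$ is not measurable. By separability and Hahn–Banach, $p=\sup_i|\ell_i|$ for a sequence of continuous real-linear functionals with $\ell_1\ne0$. Each sequence $(\ell_i\circ\pi_n)_n$ is an $L^2$-bounded martingale, so it converges almost everywhere to some $\hat\ell_i$. The $\hat\ell_i$ are jointly centered Gaussian. Put $E_\delta=\{\sup_i|\hat\ell_i|\le\delta\}$.

*Step 1: $\mu(E_\delta)=0$ for some $\delta>0$.*

Suppose that $\mu(E_\delta)>0$. Given $0<\eta<\mu(E_\delta)$, choose a set $C$ depending only on the first $N$ coordinates with $\mu(C\triangle E_\delta)<\eta$.

For $m>n\ge N$, let $s$ reverse the signs of coordinates $n+1,\dots,m$. It preserves $\mu$ and $C$, so $\mu(C\setminus(E_\delta\cap sE_\delta))<2\eta$. For almost every $w\in E_\delta\cap sE_\delta$, the vector
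$$y=\pi_mw-\pi_nw=\tfrac12(w-sw)$$
satisfies $p(y)\le\delta$. Since $y$ is independent of $C$,
$$\mu_{n,m}\{p>\delta\}\le\frac{2\eta}{\mu(E_\delta)-\eta}.$$
As $\eta$ is arbitrary, the limit in (2) vanishes for this $\delta$. By assumption, that cannot happen for every $\delta$.

*Step 2: a function violating (c).*

Fix $\delta$ with $\mu(E_\delta)=0$. Choose $N_k\ge1$ with $\mu\{\max_{i\le N_k}|\hat\ell_i|\le\delta\}\le2^{-k}$, and choose $v\in H$ with $\ell_1(v)=3\delta$. Define
$$f_k(z)=\Big(1-\delta^{-1}\max_{i\le N_k}|\ell_i(z-kv)|\Big)_+,\qquad f=\sum_{k\ge1}f_k .$$
The function $f_k$ vanishes unless $|\ell_1-3k\delta|<\delta$, and these slabs are disjoint. So $f=\sup_kf_k$. Therefore $0\le f\le1$ and $|f(z)-f(z')|\le p(z-z')/\delta$. Thus $f\in\mathrm{BUC}_p$. Also $f(kv)=1$ for all $k\geq1$.

At a point $w$ where all the sequences $\ell_i(\pi_nw)$ converge, only finitely many $k$ contribute to the values $f(\pi_nw)$. So $\hat f=\sum_k\hat f_k$ exists, and $\widetilde{T_{\hat f}}=\sum_k b_k$, where
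$$b_k(z)=\int\hat f_k(z+w)\,d\mu(w).$$
Anderson's inequality, applied to $(\hat\ell_i)_{i\le N_k}$ and a cube, gives $0\le b_k\le2^{-k}$. In addition,
$$b_k(z)\le\mu\{w:|\hat\ell_1(w)+\ell_1(z)-3k\delta|\le\delta\}.$$
Hence each $b_k$ lies in the closed invariant space of bounded functions that tend to $0$ as $\ell_1(z)\to\infty$. So does their uniformly convergent sum $\widetilde{T_{\hat f}}$. Since $f(kv)=1$, the function $f$ does not lie in this space, and (c) fails. ∎

## 5. Proof of Corollary C

For $u\in H$ put
$$\mathcal D_0^u=\{g(2\sigma(\cdot,u)):g\in C_0(\mathbb R)\},\qquad\mathcal D_1^u=\{g(\Phi(u)):g\in C_0(\mathbb R)\}.$$
Both are closed, being \*-homomorphic images of $C_0(\mathbb R)$. We have $\alpha_zW_{su}=e^{-2is\sigma(z,u)}W_{su}$. So on both spaces $\alpha_z$ acts by translating $g$ by $2\sigma(z,u)$. The seminorm $|\sigma(\cdot,u)|$ is measurable by Chebyshev's inequality. By Theorem B, both spaces consist of tame elements.

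By (3), the distribution of $\Phi(u)$ in the state $k_z$ is normal with mean $2\sigma(z,u)$ and variance $|u|^2$. The Berezin transform of $g(\Phi(u))$ is therefore
$$\big(g*N(0,|u|^2)\big)(2\sigma(\cdot,u)).$$
Gaussian convolution has dense range in $C_0(\mathbb R)$, since its range contains every Schwartz function with compactly supported Fourier transform. Hence $\mathcal D_0^u\leftrightarrow\mathcal D_1^u$.

By Stone–Weierstrass, $\mathcal R$ is the closed span of the products $\mathcal D_1^{u_1}\cdots\mathcal D_1^{u_k}$. Likewise $\mathcal R_{\rm cl}$ is the closed span of the products $\mathcal D_0^{u_1}\cdots\mathcal D_0^{u_k}$. These products correspond by Theorem A(3), and $\mathcal T_{\rm lin}$ preserves closed spans. So $\mathcal R_{\rm cl}\leftrightarrow\mathcal R$. The three assertions now follow from Theorem A. ∎

## 6. Proof of Theorem D

The variables $x_j=\sqrt2\operatorname{Re}w_j$ are independent standard normals under $\mu$. Let $\varphi$ be their density and put $Q(b)=\int_b^\infty\varphi$. Then $Q(b)\le\varphi(b)/b$ for $b>0$.

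### Part 1

We construct two probability measures on $H$ that are separated by the Berezin transform of $T_h^2$, but become almost equal after convolution with $\mu$. This is the two-prior method of Le Cam and Ingster from statistics.

*The Berezin transform of $T_h^2$.* By Borel–Cantelli, almost surely all but finitely many factors of $h$ equal $1$. So $h$ is well defined, and $T_h$ is a self-adjoint contraction. Hence $\|T_h^2-\frac12I\|\le\frac12$, which is the upper bound.

Put $s_b=\operatorname{sgn}(x_1+b)$ and $\kappa(b)=\|Ps_b\|^2$. Then
$$1\ge\kappa(b)\ge\Big|\int s_b\,d\mu\Big|^2\ge1-4Q(|b|),\qquad\kappa(0)\le\tfrac12 . \tag{6}$$
For the last bound, note that $s_0$ is real with mean zero. So $Ps_0$ and $\overline{Ps_0}$ are the projections of $s_0$ onto two orthogonal subspaces, namely $F\ominus\mathbb C1$ and its complex conjugate.

The projection $P$ acts factorwise on finite products of functions of distinct coordinates. Passing to the $L^2$ limit gives, for finitely supported $z$,
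$$\widetilde{T_h^2}(z)=\|P\,h(\cdot+z)\|^2=\prod_{j\ge1}\kappa\big(j+\sqrt2\operatorname{Re}z_j\big). \tag{7}$$

*Two close mixtures.* Let $J\ge2$ and $\tau=\sqrt{2\log J}$. Let $\lambda_0$ be the uniform measure on $\{-\tau,\tau\}^J$. Obtain $\lambda_1$ from $\lambda_0$ by setting one uniformly chosen coordinate to $0$. Let $\gamma$ be the standard Gaussian measure on $\mathbb R^J$.

Since $e^{-\tau^2/2}=1/J$, the measure $\lambda_0*\gamma$ is a product measure whose marginals have density $J^{-1}\varphi(y)\cosh(\tau y)$. Hence
$$\frac{d(\lambda_1*\gamma)}{d(\lambda_0*\gamma)}(y)=\frac1J\sum_{j=1}^JL(y_j),\qquad L(t)=\frac{J}{\cosh\tau t}.$$
Under $\lambda_0*\gamma$, the variables $L(y_j)$ are independent with mean $1$. Their second moment is
$$\int L(t)\varphi(t)\,dt\le\frac J{\sqrt{2\pi}}\cdot\frac\pi\tau\le\frac{2J}\tau .$$
By Cauchy–Schwarz, the total variation norm satisfies
$$\|\lambda_1*\gamma-\lambda_0*\gamma\|\le\sqrt{2/\tau}. \tag{8}$$

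*The lower bound.* Fix $g\in L^\infty(\mu)$ and an integer $r\ge1$. For $i=0,1$, draw $b\in\mathbb R^{rJ}$ from $\lambda_i^{\otimes r}$. Let $\nu_i$ be the law of the vector $z\in H$ given by
$$z_j=(b_j-j)/\sqrt2\quad(j\le rJ),\qquad z_j=0\quad(j>rJ).$$
Under $\nu_i*\mu$, the vector $(x_j+j)_{j\le rJ}$ has law $(\lambda_i*\gamma)^{\otimes r}$. All other real coordinates are independent of it and have the same law as under $\mu$. By (3) and (8),
$$\Big|\int\widetilde{T_g}\,d(\nu_0-\nu_1)\Big|\le\|g\|_\infty\,r\sqrt{2/\tau}\longrightarrow0\qquad(J\to\infty).$$

By (6) and (7), $\widetilde{T_h^2}\le2^{-r}$ on the support of $\nu_1$. On the support of $\nu_0$,
$$\widetilde{T_h^2}\ge1-4rJQ(\tau)-4\sum_{j>rJ}Q(j).$$
This lower bound tends to $1$, because $JQ(\tau)\le1/\tau$. Therefore
$$2\|T_h^2-T_g\|\ge\liminf_{J\to\infty}\Big|\int\big(\widetilde{T_h^2}-\widetilde{T_g}\big)\,d(\nu_0-\nu_1)\Big|\ge1-2^{-r}.$$
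Letting $r\to\infty$ proves part 1, and with it the second strict inclusion.

### Part 2

We first check that $\mathcal T(L^\infty(\mu))\subset\mathcal C_1$. Let $M_g$ denote multiplication by $g$ on $L^2(\mu)$. The unitary $U_z=M_{\chi_{-z}}W_z$ satisfies $U_zM_gU_z^*=M_{\alpha_zg}$. By (3), $PU_zP=e^{-|z|^2/2}P$. Thus
$$\|(U_z^*-I)P\|^2=2-2e^{-|z|^2/2}\le|z|^2 .$$
It follows that $\|\alpha_zT_g-T_g\|\le2|z|\,\|g\|_\infty$, which gives the inclusion.

Next, Cauchy–Schwarz gives $\|\alpha_{e_j}g\|_1\le\big\||k_{-e_1}|^2\big\|_2\,\|g\|_2$ for all $j$. Approximate $g\in L^\infty(\mu)$ in $L^2$ by functions of finitely many coordinates. This shows that $\alpha_{e_j}g\to g$ in $L^1$. The sequence is uniformly bounded, so $\alpha_{e_j}T_g\to T_g$ strongly. This property passes to sums, products and norm limits. Hence $\alpha_{e_j}A\to A$ strongly for every $A\in\mathcal T(L^\infty(\mu))$.

Testing on polynomials shows that $W_{-e_j}\to e^{-1/2}I$ weakly. So for compact $K$,
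$$\langle\alpha_{e_j}(K)\xi,\eta\rangle=\langle KW_{-e_j}\xi,W_{-e_j}\eta\rangle\longrightarrow e^{-1}\langle K\xi,\eta\rangle .$$
A compact element of $\mathcal T(L^\infty(\mu))$ is therefore zero. On the other hand, every compact operator lies in $\mathcal C_1$, by strong continuity of $W_z$. This proves part 2 and the third strict inclusion.

### Part 3

Partition $\mathbb N$ into consecutive intervals $I_k=\{m_{k-1}+1,\dots,m_k\}$ of lengths $n_k\to\infty$. Let $g_k$ be the indicator function of
$$\Big\{\sum_{j\in I_k}x_j^2\le\tfrac56n_k\Big\},$$
and put $\beta_k=\widetilde{T_{g_k}}$. By the law of large numbers, we can choose the $n_k$ so that $\int g_k\,d\mu\le2^{-k-1}$. By Anderson's inequality, $0\le\beta_k\le2^{-k-1}$ everywhere.

The function $\beta_k$ is a $C_0$ function of the finitely many variables $\operatorname{Re}z_j=\sigma(z,-ie_j)$, $j\in I_k$. So $\beta_k\in\mathcal R_{\rm cl}$ by Stone–Weierstrass. Let $g=\prod_k(1-g_k)$. By (3) and independence,
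$$\widetilde{T_g}=\prod_k(1-\beta_k).$$
This product converges uniformly, so $\widetilde{T_g}\in\mathcal R_{\rm cl}$.

Let $\xi_k\in F$ be the normalization of $\exp(-\frac14\sum_{j\in I_k}w_j^2)$. Under $|\xi_k|^2d\mu$, the variables $x_j$ with $j\in I_k$ are independent centered normals of variance $2/3$. Since $2/3<5/6$, the law of large numbers gives
$$0\le\langle T_g\xi_k,\xi_k\rangle\le\int(1-g_k)|\xi_k|^2d\mu\longrightarrow0 .$$

Applying $G_{m_{k-1},m_k}$ to $T_g$ replaces the factor $1-g_k$ of the symbol by $1-\beta_k$, and leaves the other factors unchanged. By independence,
$$\langle G_{m_{k-1},m_k}(T_g)\xi_k,\xi_k\rangle\ge\prod_{l\ge1}(1-2^{-l-1})\ge\tfrac12 .$$
So $T_g$ is not tame. Since $\mathcal C=\mathcal T_{\rm lin}(\mathcal B)\subset\mathcal T_{\rm lin}(L^\infty(\mu))$, this proves part 3 and the first strict inclusion. ∎
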